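\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bo}{\boldsymbol{\omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Supercritical rigidity of steady flows]{Supercritical rigidity of steady Navier-Stokes flows in high dimensions and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions $n\geq4$, steady solutions of the Navier-Stokes equations that obey the scaling-invariant bound $|\Bu(x)|\le C/|x|$ are known to be trivial. We prove rigidity beyond this scaling. An isolated singularity is removable as soon as $|\Bu|\le C|x|^{-(n-1)/3}\log^{1/3}(2/|x|)$, slightly past the rate at which the energy flux through small spheres can be of order one. A solution that vanishes at infinity, with no rate assumed, either decays like $|x|^{2-n}$ or has mean square velocity at least $cR^{-2}\log^3R$ on arbitrarily large balls. In the whole space the first alternative forces $\Bu\equiv0$. The main tool is a growth inequality for a monotone quantity, which holds at every Reynolds number.
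\end{abstract}

\maketitle

\section{Introduction and main results}

We study the steady Navier-Stokes equations
\begin{equation}\label{NS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla p=0,\qquad \dv\Bu=0
\end{equation}
in domains of $\R^n$. They are invariant under $(\Bu,p)\mapsto(\lambda\Bu(\lambda x),\lambda^2p(\lambda x))$, and so is the bound
\begin{equation}\label{crit}
|\Bu(x)|\le \frac{C}{|x|}.
\end{equation}
\v Sver\'ak \cite{Sv} showed that the self-similar solutions in $\R^3\setminus\{0\}$ are the Landau solutions, and that there are no nonzero ones when $n\geq4$. He asked what remains true under \eqref{crit} alone. For $n\geq4$ this was answered by Bang, Gui, Liu, Wang and Xie \cite[Theorems 1.1--1.3]{BGLWX}, who proved the following for smooth solutions satisfying \eqref{crit} with an arbitrary constant.
\begin{enumerate}
\item[(A)] A solution in $\R^n\setminus\{0\}$ is zero.
\item[(B)] A solution in $B_1\setminus\{0\}$ is regular at the origin.
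\item[(C)] A solution in the exterior of a ball is $O(|x|^{2-n})$ at infinity.
\end{enumerate}
Earlier forms of (B) and (C), under smallness or finite energy assumptions, are in \cite{KK,JS}. Since then, Chen, Wang, Wang, Yang and Yu \cite{CWWYY} have replaced \eqref{crit} by $\sup_RR^{3-n}\int_{B_R}|\Bu|^3<\infty$, in (A) for $n=4,5$ and in (B) for $n=5$. Gui, Liu, Wang and Xie \cite{GLWX} have replaced it by $|\Bu|\le C/|x'|$, where $x=(x',x_n)$ and $n\geq5$.

These hypotheses are all scaling-invariant, so they keep the Reynolds number bounded at every scale. The purpose of this paper is to let it tend to infinity. Our first result concerns large distances.

\begin{theorem}\label{main}
For each $n\geq4$ there is $c_n\in(0,1)$ with the following property. Let $(\Bu,p)$ be a smooth solution of \eqref{NS} in $\R^n$ such that $\Bu\to0$ and $p\to0$ at infinity. Then $\Bu\equiv0$ if any one of the following conditions holds.
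\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{R\to\infty}\frac{R^{2-n}}{\log^3R}\int_{B_R\setminus B_2}|\Bu|^2\,dx\le c_n$.
\item[(b)] $\displaystyle\liminf_{R\to\infty}\frac{R^{2-n}}{\log^3R}\int_{B_R\setminus B_2}|p|\,dx\le c_n$.
\item[(c)] For some $K\geq0$, one has $x\cdot\Bu(x)\le K$ for large $|x|$, and
\[
R^{2-n}\int_{B_R\setminus B_2}|\Bu|^2\,dx=O\big(R^{c_n/(1+K)}\big)\quad\text{as }R\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:pt}
If $|\Bu|=O(|x|^{-1/2})$, then $|\nabla p|=O(|x|^{-3/2})$ by \eqref{int1} below, so $p$ has a limit at infinity, which can be subtracted. Hence the theorem applies, with no assumption on $p$, when
\begin{equation}\label{ptinf}
|\Bu(x)|=o\big(|x|^{-1}\log^{3/2}|x|\big)\quad\text{as }|x|\to\infty.
\end{equation}
It also applies when $x\cdot\Bu\le K$ and $|\Bu|=O(|x|^{-1+\delta})$ with $\delta=c_n/(2+2K)$. In this case only the outward radial velocity obeys a critical bound.
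\end{remark}

Near an isolated singularity we gain a power of $|x|$ over \eqref{crit} when $n\geq5$, and a logarithm when $n=4$. Write $r=|x|$ and $u^r=\Bu\cdot x/r$, and let $H=\frac12|\Bu|^2+p$ be the total head pressure.

\begin{theorem}\label{thm:rem}
Let $n\geq4$ and let $(\Bu,p)$ be a smooth solution of \eqref{NS} in $B_1\setminus\{0\}$. Then $\Bu$ is regular at the origin if any one of the following conditions holds.
\begin{enumerate}
\item[(i)] For some constant $C$,
\begin{equation}\label{pt0}
|\Bu(x)|\le C|x|^{-\frac{n-1}{3}}\log^{1/3}\frac{2}{|x|}\quad\text{in }B_1\setminus\{0\}.
\end{equation}
\item[(ii)] $\int_{B_r}|\Bu|^3\,dx=o(r)$ as $r\to0$.
\item[(iii)] $H$ is bounded above near the origin, and $\liminf_{r\to0}r^{n-1}\int_{\partial B_r}|u^r|^2\,d\sigma=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not assume that $\nabla\Bu\in L^2$ or that the equations hold across the origin. For $n=5$, condition (ii) should be compared with the condition $\int_{B_r}|\Bu|^3=O(r^2)$ of \cite{CWWYY}. Frehse and R\r u\v zi\v cka \cite{FR98} proved the regularity of solutions in $W^{1,2}_0\cap L^q$ with $q\geq4$ and $q>n/2$. That integrability allows $|x|^{-\alpha}$ only for $\alpha<\min\{n/4,2\}$.
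\end{remark}

\begin{remark}
The growth condition in (iii) is sharp. It holds if $|\Bu|=o(|x|^{1-n})$, while the point source $\Bu=x/|x|^n$ is a singular solution with $H\equiv0$.
\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{thm:rem} together extend (A): a smooth solution in $\R^n\setminus\{0\}$ that satisfies \eqref{ptinf} and \eqref{pt0} is zero.
\end{remark}

The last result shows that there is a gap in the possible behavior of exterior flows.

\begin{theorem}\label{thm:ext}
Let $n\geq4$ and let $(\Bu,p)$ be a smooth solution of \eqref{NS} in $\{|x|>1\}$ such that $\Bu\to0$ and $p\to0$ at infinity. If one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} holds, then
\[
|\Bu(x)|=O(|x|^{2-n})\quad\text{as }|x|\to\infty.
\]
\end{theorem}

\begin{remark}
The rate $|x|^{2-n}$ is optimal \cite{BGLWX}, and Remark \ref{rem:pt} applies here too.
\end{remark}

\begin{remark}
This paper does not settle \v Sver\'ak's question in three dimensions, or the no-slip half-space problem for $n\geq5$ left open in \cite{BGLWX}. We also do not know whether the exponents in (a) and \eqref{pt0} are optimal, or whether decay without any rate is enough in Theorem \ref{main}.
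\end{remark}

The proofs use the function
\[
V(R)=-\frac{R^2}{|\partial B_R|}\int_{\partial B_R}\big(p+|u^r|^2\big)\,d\sigma,
\]
which measures the square of the Reynolds number at scale $R$. It is nondecreasing when $H\le0$. This fact underlies the weighted estimates of Frehse and R\r u\v zi\v cka \cite{FR94}, to whom the idea of deducing regularity from an upper bound on $H$ is due. In \cite{BGLWX,CWWYY} it is used when $V$ is known to be bounded. The new point here is the quantitative inequality
\begin{equation}\label{growth}
V(8R)\geq V(R)+c\min\{V(R),V(R)^{2/3}\}.
\end{equation}
The idea is as follows. The increment $m$ of $V$ across an annulus controls $H$ in $L^1$ and $|u^r|^2$ in $L^1$. The energy flux $Hu^r$ should therefore be at most $m^{3/2}$, and it has to supply a dissipation of order $V$. Since $Hu^r$ is not actually controlled by these norms, we truncate $H$ at every level. This bounds the vorticity in $L^{5/4}$. The monotonicity of $V$ about other centers then prevents concentration of the kinetic energy, which makes this weak bound sufficient.

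For Theorem \ref{thm:rem} we must also show that $H$ is bounded above. We compare the flux of $H$ through spheres with its flux through level sets. Level sets of $H$ were used in this way in \cite{KPR}. The closest argument is that of Lee \cite{Lee}, who proved a Liouville theorem in $\R^3$ for solutions with finite Dirichlet integral and $|\Bu|=O(|x|^{-2/3}\log^{1/3}|x|)$. In our setting $H$ has no sign and the Dirichlet integral may be infinite, so an additional iteration is needed.

Section \ref{sec:pre} collects the identities and local estimates that we use. Inequality \eqref{growth} and Theorem \ref{main} are proved in Section \ref{sec:rig}. Theorems \ref{thm:rem} and \ref{thm:ext} are deduced in Section \ref{sec:app}. Appendix \ref{app} contains a lemma on sequences.

\section{Preliminaries}\label{sec:pre}

Throughout, $n\geq4$ and solutions are smooth in their domains. The positive constants $C,c$ depend only on $n$, while $C_*,c_*$ may also depend on the solution. We put $f_\pm=\max\{\pm f,0\}$ and
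\[
\omega_{ij}=\partial_iu_j-\partial_ju_i,\qquad |\Bo|^2=\sum_{i<j}\omega_{ij}^2,\qquad \mcL\phi=\Delta\phi+\Bu\cdot\nabla\phi.
\]

We use two standard consequences of the interior estimates for the Stokes system \cite{ST}, \cite[Section IV.4]{Ga}. If $|\Bu|\le M$ in $B_{1/M}(y)$, then
\begin{equation}\label{int1}
M|\nabla^l\Bu(y)|+|\nabla^lp(y)|\le C_lM^{l+2},\qquad l\geq1.
\end{equation}
If $S=B_\rho\setminus B_{\rho/4}$ and $S'=B_{2\rho}\setminus B_{\rho/8}$, then
\begin{equation}\label{int2}
\min_{\gamma\in\R}\|p-\gamma\|_{L^{3/2}(S)}\le C\big(\|\Bu\|_{L^3(S')}^2+\rho^{-1}\|\Bu\|_{L^{3/2}(S')}\big).
\end{equation}

With summation over repeated indices, \eqref{NS} gives
\begin{equation}\label{Heq}
\partial_lH=\partial_i\omega_{il}-u_i\omega_{il},\qquad \Delta H-\Bu\cdot\nabla H=|\Bo|^2.
\end{equation}
Hence, if $g$ is Lipschitz and piecewise linear, $G'=g$, and $\phi$ is a test function, then
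\begin{equation}\label{ren}
\int\big(g'(H)|\nabla H|^2+g(H)|\Bo|^2\big)\phi\,dx=\int G(H)\,\mcL\phi\,dx.
\end{equation}
Take $g(s)=\min\{s_+/k,1\}$ and let $k\to0$. We find that $\mu=\Delta H_+-\Bu\cdot\nabla H_+$ is a nonnegative Radon measure, and
\begin{equation}\label{mu}
\int\phi\,d\mu=\int H_+\mcL\phi\,dx,\qquad \mu\geq \mathbf 1_{\{H>0\}}|\Bo|^2\,dx.
\end{equation}

Let $\av{f}_{y,\rho}$ be the mean of $f$ over $\partial B_\rho(y)$, and let $u^\nu$ be the normal component of $\Bu$ on this sphere. Define
\begin{equation}\label{V}
V_y(\rho)=-\rho^2\av{p+|u^\nu|^2}_{y,\rho}=\rho^2\av{\tfrac12|\Bu|^2-|u^\nu|^2-H}_{y,\rho},\qquad V=V_0.
\end{equation}

\begin{lemma}\label{lem:V}
If $(\Bu,p)$ solves \eqref{NS} near $\partial B_\rho(y)$, then
\begin{align}
(\rho^{n-2}V_y)'&=\rho^{n-1}\av{\tfrac{n-2}{2}|\Bu|^2-nH}_{y,\rho},\label{V1}\\
V_y'&=\rho\av{(n-2)|u^\nu|^2-2H}_{y,\rho},\label{V2}\\
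(\rho^{-2}V_y)'&=\rho^{-1}\av{n|u^\nu|^2-|\Bu|^2}_{y,\rho}.\label{V3}
\end{align}
\end{lemma}

\begin{proof}
Let $y=0$. By \eqref{NS},
\[
\partial_i\big(u_iu_jx_j+px_i-\omega_{ij}x_j\big)=|\Bu|^2+np=nH-\tfrac{n-2}2|\Bu|^2.
\]
Since $x_i\omega_{ij}x_j=0$, the flux of the field in parentheses through $\partial B_\rho$ is $-|\partial B_1|\rho^{n-2}V(\rho)$. This proves \eqref{V1}. The other two identities follow from \eqref{V1} and \eqref{V}.
\end{proof}

\begin{lemma}\label{lem:mor}
Let $(\Bu,p)$ solve \eqref{NS} in $B_R(y)$, and suppose that $\int_{B_s(y)}H_+\le\Lambda s^{n-2}$ for $0<s\le R$. Then, for $0<\rho\le R/2$,
\begin{align}
\rho^{2-n}\int_{B_\rho(y)}\big(|\Bu|^2+|p|\big)\,dx&\le C\big(V_y(\rho)_++\Lambda\big),\label{mor1}\\
V_y(\rho)&\le CR^{2-n}\int_{B_R(y)}|p|\,dx+C\Lambda\log\frac R\rho.\label{mor2}
\end{align}
\end{lemma}

\begin{proof}
Integrating \eqref{V1} gives
\[
\int_{B_\rho(y)}\big(\tfrac{n-2}2|\Bu|^2+nH_-\big)\,dx=|\partial B_1|\rho^{n-2}V_y(\rho)+n\int_{B_\rho(y)}H_+\,dx.
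\]
As $|p|\le|H|+\frac12|\Bu|^2$, this yields \eqref{mor1}. For $R/2<s<R$, \eqref{V2} and a dyadic decomposition give
\[
V_y(\rho)\le V_y(s)+C\int_{\rho<|x-y|<R}\frac{H_+\,dx}{|x-y|^{n-2}}\le s^2\av{|p|}_{y,s}+C\Lambda\log\frac R\rho .
\]
Averaging in $s$ proves \eqref{mor2}.
\end{proof}

\section{Rigidity of steady solutions}\label{sec:rig}

We first prove the growth inequality on a fixed annulus, allowing for a positive part of $H$. We then apply it at all large scales.

\subsection{A growth inequality on an annulus}

Let
\[
A=\{1<r<8\},\qquad A_i=\{1+i<r<8-i\}\quad(i=1,2,3).
\]
In this subsection $(\Bu,p)$ solves \eqref{NS} near $\overline A$, and $\Lambda\geq0$ is a number such that
\begin{equation}\label{Lam}
\mu(A)\le\Lambda,\qquad \int_{A\cap B_s(y)}H_+\,dx\le\Lambda s^{n-2}\quad\text{for all }y\in\R^n,\ s>0.
\end{equation}
If $H\le0$ we may take $\Lambda=0$. Set
\[
m=\int_A\big(H_-+|u^r|^2\big)\,dx.
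\]
By \eqref{V2},
\begin{equation}\label{incr}
V(8)-V(1)\geq cm-C\Lambda,\qquad \sup_{1\le\rho\le8}|V(\rho)-V(1)|\le C(m+\Lambda).
\end{equation}

The first lemma bounds the vorticity without any reference to the size of the tangential velocity.

\begin{lemma}\label{lem:vort}
We have $\|\Bo\|_{L^{5/4}(A_1)}^2\le C(\Lambda+m+m^{3/2})$.
\end{lemma}

\begin{proof}
Fix a radial $\phi\in C_c^\infty(A)$ with $0\le\phi\le1$ and $\phi=1$ on $A_1$. Then $|\mcL\phi|\le C(1+|u^r|)$. For $k>0$, let $g$ be $0$ on $(-\infty,-2k]$, $1$ on $[-k,\infty)$, and linear in between. Let $G(0)=0$. Then
\[
0\le H_+-G(H)\le\min\{H_-,2k\}.
\]
Since $g'\geq0$, \eqref{ren}, \eqref{mu} and the Cauchy-Schwarz inequality give
\begin{equation}\label{trunc}
\begin{aligned}
\int_{A_1\cap\{H_-\le k\}}|\Bo|^2\,dx&\le\Lambda+C\int_A\min\{H_-,2k\}\,(1+|u^r|)\,dx\\
&\le\Lambda+Cm+C\sqrt k\,m.
\end{aligned}
\end{equation}
If $m=0$, then $H_-=0$ and we are done. Otherwise put $\Theta=\Lambda+m+m^{3/2}$ and split $A_1$ into the sets
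\[
D_0=A_1\cap\{H_-\le m\},\qquad D_j=A_1\cap\{4^{j-1}m<H_-\le4^jm\}\quad(j\geq1).
\]
Chebyshev's inequality gives $|D_j|\le C4^{-j}$, and \eqref{trunc} gives $\int_{D_j}|\Bo|^2\le C2^j\Theta$. By H\"older's inequality,
\[
\int_{A_1}|\Bo|^{5/4}\,dx\le C\sum_{j\geq0}(2^j\Theta)^{5/8}(4^{-j})^{3/8}=C\Theta^{5/8}\sum_{j\geq0}2^{-j/8}.\qedhere
\]
\end{proof}

The second lemma is an inequality of Poincar\'e type. It is not a linear fact, since $W^{1,5/4}$ does not embed in $L^2$.

\begin{lemma}\label{lem:poin}
We have $V(1)\le C\big(\|\Bo\|_{L^{5/4}(A_1)}^2+m+\Lambda\big)$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of solutions, whose index we omit, with $N=V(1)>0$ and
\begin{equation}\label{small}
\|\Bo\|_{L^{5/4}(A_1)}^2+m+\Lambda=o(N).
\end{equation}
By \eqref{incr}, $V=(1+o(1))N$ uniformly on $[1,8]$. Integrating \eqref{V} in $\rho$, we get
\begin{equation}\label{size}
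\int_A\big(|\Bu|^2+|p|\big)\,dx\le CN,\qquad \int_{A_3}|\Bu|^2\,dx\geq cN.
\end{equation}
Put $\Bw=N^{-1/2}\Bu$. Since $\Delta u_l=\partial_i\omega_{il}$, the interior $L^{5/4}$ estimate for the Laplacian, \eqref{small} and \eqref{size} give $\|\Bw\|_{W^{1,5/4}(A_2)}\le C$.

Let $y\in A_3$ and $0<\rho\le1/2$. Lemma \ref{lem:mor} with $R=1$ shows that
\[
\frac1{|B_\rho|}\int_{B_\rho(y)}|\Bw|\,dx\le C\rho^{-1}\log^{1/2}\frac1\rho\le C\rho^{-3/2}.
\]
We now argue as Hedberg does in \cite{He}. Let $f=1+\mathcal M(\mathbf 1_{A_2}|\nabla\Bw|)$, where $\mathcal M$ is the Hardy-Littlewood maximal operator. Then $\|f\|_{L^{5/4}(A_3)}\le C$. The value $\Bw(y)$ differs from the mean of $\Bw$ over $B_\rho(y)$ by at most $C\rho f(y)$, so
\[
|\Bw(y)|\le C\rho f(y)+C\rho^{-3/2}.
\]
The choice $\rho=\frac12f(y)^{-2/5}$ gives $|\Bw|\le Cf^{3/5}$ in $A_3$. Thus $\Bw$ is bounded in $L^{25/12}(A_3)$.

By Rellich's theorem a subsequence converges in $L^1(A_3)$, and hence in $L^2(A_3)$ because $25/12>2$. The limit is nonzero by \eqref{size}. It is divergence-free, and by \eqref{small} it is curl-free and has no radial component. As $A_3$ is simply connected, the limit is the gradient of a harmonic function that does not depend on $r$. Such a function is harmonic on the unit sphere and therefore constant. This is a contradiction.
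\end{proof}

\begin{proposition}\label{prop:growth}
There is $c_0=c_0(n)\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(1)] If $H\le0$ and $V(1)\geq0$, then $V(8)\geq V(1)+c_0\min\{V(1),V(1)^{2/3}\}$.
\item[(2)] There is $N_0=N_0(n,\Lambda)\geq1$ such that $V(1)\geq N_0$ implies $V(8)\geq V(1)+c_0V(1)^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two lemmas give $V(1)\le C(\Lambda+m+m^{3/2})$. If $V(1)\geq2C\Lambda$, it follows that $m\geq c\min\{V(1),V(1)^{2/3}\}$. Both statements now follow from the first inequality in \eqref{incr}.
\end{proof}

\subsection{Solutions with nonpositive head pressure}

\begin{proposition}\label{prop:neg}
Let $(\Bu,p)$ solve \eqref{NS} in $\R^n$. If $H\le0$ and $V$ is bounded above, then $\Bu\equiv0$.
\end{proposition}

\begin{proof}
We have $V(0+)=0$, and $V$ is nondecreasing by \eqref{V2}. Suppose that $V(R)>0$ for some $R$. After rescaling, Proposition \ref{prop:growth}(1) shows that Lemma \ref{lem:seq} applies to the sequence $V(8^jR)$, which is therefore unbounded. So $V\equiv0$, and \eqref{V1} gives $\Bu\equiv0$.
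\end{proof}

\subsection{Solutions vanishing at infinity}

In the next two lemmas, $(\Bu,p)$ solves \eqref{NS} in $\{r>1\}$ and tends to zero at infinity. We write $E=\{r>2\}$.

\begin{lemma}\label{lem:Hplus}
For all $k,s>0$ and $y\in\R^n$,
\begin{equation}\label{Hplus}
\mu(E)\le C_*,\qquad |E\cap\{H>k\}|\le C_*k^{-n/2},\qquad \int_{E\cap B_s(y)}H_+\,dx\le C_*s^{n-2}.
\end{equation}
Consequently, there is a fixed $\Lambda$ such that the rescaled solution $\rho\Bu(y+\rho x)$ satisfies \eqref{Lam} whenever $\rho\geq1$ and $y+\rho\overline A\subset E$.
\end{lemma}

\begin{proof}
Let $0\le\eta\le1$ be smooth, with $\eta=0$ for $r\le3/2$ and $\eta=1$ for $r\geq2$. Let $g(t)=\min\{(t-k)_+/k,1\}$ and $G(0)=0$, so that $0\le G(H)\le H_+$. Since $H\to0$ at infinity, $g(H)$ and $G(H)$ vanish for large $r$. Thus \eqref{ren} holds with $\phi=\eta$, and
\begin{equation}\label{unif}
\int_E\big(g'(H)|\nabla H|^2+g(H)|\Bo|^2\big)\,dx\le\int H_+|\mcL\eta|\,dx\le C_*
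\end{equation}
uniformly in $k$. The integrand on the left is nonnegative and converges to $\mu$ in distributions as $k\to0$. Hence $\mu(E)\le C_*$.

By \eqref{unif}, $\int_E|\nabla g(H)|^2\le C_*/k$. The Sobolev inequality for functions of bounded support in $E$ \cite[Theorem II.6.1]{Ga} gives
\[
|E\cap\{H>2k\}|\le C_*k^{-\frac n{n-2}}.
\]
Since $H$ is bounded in $E$ and $\frac{n}{n-2}\le\frac n2$, this implies the second estimate in \eqref{Hplus}. It also implies $\int_{E\cap B_s(y)}H_+\le C_*\min\{s^2,s^n\}$, which gives the third.

Under the rescaling, the third estimate is invariant, and the mass of $\mu$ is multiplied by $\rho^{4-n}\le1$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:bdd}
If $c_n$ is small enough and one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds, then $V$ is bounded above on $[2,\infty)$.
\end{lemma}

\begin{proof}
As $R^{-2}V(R)\to0$, \eqref{V} and \eqref{V3} give
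\begin{equation}\label{upper}
V(R)\le R^2\av{|p|}_{0,R},\qquad V(R)\le CR^2\int_{r>R}\frac{|\Bu|^2}{r^n}\,dx.
\end{equation}
Suppose that $V$ is not bounded above. Choose $R_1>2$ with $V(R_1)\geq N_0$. By Lemma \ref{lem:Hplus} and Proposition \ref{prop:growth}(2), Lemma \ref{lem:seq} applies to the sequence $V(8^jR_1)$. Moreover, $V(R')\geq V(R)-C\Lambda$ for $2<R\le R'\le8R$, by \eqref{V2}. Therefore
\begin{equation}\label{lower}
V(R)\geq c\log^3R\quad\text{for all large }R,
\end{equation}
where $c$ depends only on $n$.

By the first inequality in \eqref{upper}, this contradicts (b) if $c_n$ is small. Under (a), the second inequality in \eqref{upper} and a dyadic decomposition give $V(R)\le Cc_n\log^3R$ for large $R$. This contradicts \eqref{lower} if $c_n$ is small.

Now assume (c). Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,7]$ and $\zeta=0$ on $[8,\infty)$. Put $\phi=\eta\,\zeta(r/R)$, with $\eta$ as above and $R$ large. In $E$ we have $-\mcL\phi\le C(1+K)R^{-2}\mathbf 1_{RA}$. So \eqref{ren} with $g=1$ gives
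\[
\int|\Bo|^2\phi\,dx=\int\phi\,d\mu-\int H_-\mcL\phi\,dx\le C_*+C(1+K)R^{-2}\int_{RA}H_-\,dx.
\]
Apply Lemma \ref{lem:poin} to $R\Bu(Rx)$, and let $m$ refer to this rescaled solution. We obtain $V(R)\le C_*+C(1+K)m$. By \eqref{incr},
\[
V(8R)\geq\Big(1+\frac c{1+K}\Big)V(R)
\]
whenever $R$ and $V(R)$ are large enough. Iterating, we get $V(R)\geq c_*R^{c/(1+K)}$ along a sequence $R\to\infty$. On the other hand, (c) and \eqref{upper} give $V(R)=O(R^{c_n/(1+K)})$. This is a contradiction if $c_n<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $H\to0$ at infinity, \eqref{Heq} and the maximum principle give $H\le0$. By Lemma \ref{lem:bdd}, $V$ is bounded above. Proposition \ref{prop:neg} gives $\Bu\equiv0$.
\end{proof}

\section{Applications of rigidity}\label{sec:app}

In view of (B) and (C), it suffices to prove \eqref{crit} near the origin and near infinity, respectively. One blow-up lemma serves both purposes.

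\begin{lemma}\label{lem:blow}
Let $z=0$ or $z=\infty$, and let $(\Bu,p)$ solve \eqref{NS} in a punctured neighborhood of $z$. Suppose that $|\{H>k\}|\le C_*k^{-n/2}$ for all $k>0$. Suppose also that, for all $y$ close enough to $z$,
\begin{equation}\label{hyp}
\int_{B_\rho(y)}|p|\,dx\le C_*\rho^{n-2}\quad\text{whenever}\quad \frac1{|\Bu(y)|}\le\rho\le\frac{|y|}4 .
\end{equation}
Then $|x||\Bu(x)|$ is bounded near $z$.
\end{lemma}

\begin{proof}
Suppose that $x_j\to z$ and $|x_j||\Bu(x_j)|\to\infty$. Let $y_j$ maximize $\big(\frac12|x_j|-|x-x_j|\big)|\Bu(x)|$ over $|x-x_j|\le\frac12|x_j|$. Put $d_j=\frac12|x_j|-|y_j-x_j|$ and $M_j=|\Bu(y_j)|$. Then
\[
y_j\to z,\qquad d_j\le|y_j|,\qquad d_jM_j\to\infty,\qquad |\Bu|\le2M_j\ \text{ in }B_{d_j/2}(y_j).
\]
The solutions
\[
\Bu_j(x)=M_j^{-1}\Bu(y_j+x/M_j),\qquad p_j(x)=M_j^{-2}p(y_j+x/M_j)
\]
satisfy $|\Bu_j(0)|=1$ and $|\Bu_j|\le2$ in $B_{d_jM_j/2}$. By \eqref{hyp}, $\int_{B_\rho}|p_j|\le C_*\rho^{n-2}$ for $1\le\rho\le d_jM_j/4$. By \eqref{int1}, a subsequence converges smoothly on compact sets to a solution $(\bar\Bu,\bar p)$ in $\R^n$. Its head pressure $\bar H$ has bounded gradient, and $|\bar\Bu(0)|=1$.

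The bound on $|\{H>k\}|$ is scaling-invariant, so each set $\{\bar H>k\}$ with $k>0$ has finite measure. As $\bar H$ is Lipschitz, $\limsup_{|x|\to\infty}\bar H\le0$. The maximum principle gives $\bar H\le0$. Since $\int_{B_\rho}|\bar p|\le C_*\rho^{n-2}$ for $\rho\geq1$, \eqref{mor2} shows that the function $V$ of the limit is bounded above. Proposition \ref{prop:neg} gives $\bar\Bu\equiv0$, a contradiction.
\end{proof}

\subsection{Removable singularities}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
We treat (iii) first and then reduce the other cases to it.

\emph{Step 1. Case {\rm(iii)}.} After rescaling and subtracting a constant from $p$, we may assume that $H\le0$ in $B_1\setminus\{0\}$. Then $V$ is nondecreasing. By \eqref{V} and \eqref{V2},
\[
-2V(r)\le r^2\av{|u^r|^2}_{0,r}\le\frac{rV'(r)}{n-2},
\]
so $r^{2n-4}V(r)$ is nondecreasing too. If $V(r_0)<0$ for some $r_0$, it follows that $\av{|u^r|^2}_{0,r}\geq c_*r^{2-2n}$ for all $r<r_0$. This is excluded by (iii). Hence $0\le V\le V(1/2)$ on $(0,1/2]$.

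Integrating \eqref{V1} from $\varepsilon$ to $r$ and letting $\varepsilon\to0$, we get $\int_{B_r}|p|\le C_*r^{n-2}$ for $r\le1/2$. Lemma \ref{lem:mor} with $\Lambda=0$ and $R=|y|/2$ now gives \eqref{hyp}. By Lemma \ref{lem:blow} and (B), $\Bu$ is regular at the origin.

\emph{Step 2. The flux of $H_+$.} In cases (i) and (ii), $\Bu\in L^3(B_{1/2})\subset L^2(B_{1/2})$, which implies the second condition in (iii). It remains to bound $H$ from above. Subtract a constant from $p$ so that $H<0$ near $\partial B_{1/2}$. We claim that $H\le0$ in $B_{1/2}\setminus\{0\}$. All integrals below are taken over this set.

Put $a=(n-1)/3\geq1$ and, for $j\geq1$,
\[
r_j=2^{-j},\qquad S_j=\{r_{j+1}\le r<r_j\},\qquad F_j=\sum_{1\le i<j}\mu(S_i).
\]
Suppose that the claim is false. Then $\mu\neq0$, since otherwise the strong maximum principle would give $H_+\equiv0$. So $F_j\geq c_*>0$ for large $j$.

Let $\phi_j=\chi_j^2$, where $0\le\chi_j\le1$, $\chi_j=0$ in $B_{r_{j+1}}$, $\chi_j=1$ outside $B_{r_j}$, and $|\nabla^l\chi_j|\le Cr_j^{-l}$ for $l=1,2$. As $H<0$ near $\partial B_{1/2}$, we may use $\phi_j$ in \eqref{mu}, and also in \eqref{ren} when $G$ vanishes on $(-\infty,0]$.

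For $j\geq2$ let $\beta_j=r_j^{-1/3}\|\Bu\|_{L^3(B_{2r_j})}$. By \eqref{int2} and $n\geq4$, there are constants $\gamma_j$ with
\[
\|p-\gamma_j\|_{L^{3/2}(S_j\cup S_{j+1})}\le Cr_j^{2/3}(\beta_j+\beta_j^2).
\]
Comparing on $S_{j+1}$ gives $|\gamma_{j+1}-\gamma_j|\le Cr_j^{-2a}(\beta_j+\beta_j^2)$. Summing these differences, we obtain
\[
r_j^{-2/3}\|H\|_{L^{3/2}(S_j)}\le C_*4^{-j}+C\sum_{i=2}^j4^{i-j}(\beta_i+\beta_i^2)=:\pi_j .
\]
Also $\|\mcL\phi_j\|_{L^3}\le Cr_j^{-2/3}(1+\beta_j)$. Therefore
\[
F_j\le\int\phi_j\,d\mu=\int H_+\mcL\phi_j\,dx\le C\pi_j(1+\beta_j).
\]
In case (ii), $\beta_j\to0$, so $F_j\to0$, which is a contradiction. In case (i), $\beta_j\le C_*j^{1/3}$, and so
\begin{equation}\label{Fup}
F_j\le C_*j.
\end{equation}

\emph{Step 3. Comparison with the flux through a high level.} Assume (i), and put $U_j=2^{aj}j^{1/3}$. Then
\[
|\Bu|+r^{-1}\le C_*U_j\ \text{ in }S_j,\qquad U_j^3r_j^{n-1}=j.
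\]
By \eqref{int1}, $|\nabla H|\le C_*U_j^3$ in $S_j$. Integrating inward from $\partial B_{1/2}$ gives
\begin{equation}\label{crude}
H\le C_*2^{3aJ}\quad\text{for }r_J\le r\le1/2.
\end{equation}
Let $J$ be large and $j\geq4J$. Since $\int|\mcL\phi_j|\le C_*U_jr_j^{n-1}$, we can fix $\delta>0$, independent of $j$ and $J$, such that
\[
k:=\frac{\delta F_J}{U_jr_j^{n-1}}\quad\text{satisfies}\quad k\int|\mcL\phi_j|\,dx\le\frac{F_J}4.
\]
Take $g(s)=\min\{s_+/k,1\}$ and $G(0)=0$, so that $|G(H)-H_+|\le k$. By \eqref{ren} and \eqref{mu},
\begin{equation}\label{comp}
\int\phi_j\,d\mu\le I+\int g(H)|\Bo|^2\phi_j\,dx+\frac{F_J}4,\qquad I:=\int g'(H)|\nabla H|^2\phi_j\,dx.
\end{equation}

We have $k\geq c_*2^{2aj}j^{-1/3}\geq c_*2^{4aJ}$. So \eqref{crude} gives $g(H)\le1/4$ for $r\geq r_J$, provided $J$ is large. Since $\mu\geq\mathbf 1_{\{H>0\}}|\Bo|^2dx$,
\[
\int g(H)|\Bo|^2\phi_j\,dx\le\frac{F_J}4+\int_{r<r_J}\phi_j\,d\mu=\int\phi_j\,d\mu-\frac34F_J.
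\]
Together with \eqref{comp}, this shows that $I\geq F_J/2$.

To bound $I$ from above, use the first identity in \eqref{Heq}. The field with components $\partial_i(\phi_j\omega_{il})$ is divergence-free, so
\[
I=\int\phi_j\,\partial_l\big(g(H)\big)\,(\partial_i\omega_{il}-u_i\omega_{il})\,dx=-\int\partial_l\big(g(H)\big)\,\omega_{il}\,(\partial_i\phi_j+\phi_ju_i)\,dx.
\]
By the Cauchy-Schwarz inequality,
\[
I\le C\int g'(H)|\Bo|^2\big(|\nabla\chi_j|^2+\chi_j^2|\Bu|^2\big)\,dx\le\frac{C_*}k\sum_{i=1}^jU_i^2\mu(S_i).
\]
Now $U_i^2\le4^{i-j}U_j^2$ for $i\le j$, and $U_j^2/k=j/(\delta F_J)$. Hence
\begin{equation}\label{key}
\frac{F_J^2}{j}\le C_*\sum_{i=1}^j4^{i-j}\mu(S_i)\qquad\text{for all large $J$ and all }j\geq4J.
\end{equation}

\emph{Step 4. Iteration.} Summing \eqref{key} over $4J\le j<L$ gives
\[
F_J^2\log\frac L{4J}\le C_*F_L.
\]
Letting $L\to\infty$ shows that $F_L\to\infty$. Taking $L=8J$ shows that $F_J^2\le C_1F_{8J}$ for all large $J$, with $C_1$ independent of $J$. Fix a large $J$ with $F_J\geq2C_1$. By induction, $F_{8^lJ}\geq C_12^{2^l}$ for all $l\geq0$. This contradicts \eqref{Fup}. The claim of Step 2 is proved, and Step 1 completes the proof.
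\end{proof}

\subsection{Asymptotic behavior in exterior domains}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Lemma \ref{lem:bdd}, $V\le C_*$ on $[2,\infty)$. Integrating \eqref{V1} and using \eqref{Hplus}, we get
\[
\int_{B_R\setminus B_2}\big(|\Bu|^2+|p|\big)\,dx\le C_*R^{n-2}\quad\text{for }R\geq2.
\]
Let $|y|\geq32$. Estimate \eqref{mor2} in $B_{|y|/2}(y)$ gives a constant $N_1$, independent of $y$, such that
\[
V_y(\rho)\le N_1\quad\text{for }|y|/32\le\rho\le|y|/4.
\]

We extend this bound to all $\rho\in[1,|y|/4]$. Choose $j\geq0$ with $|y|/32<8^j\rho\le|y|/4$. If $V_y(\rho)\geq N_0$, then Lemma \ref{lem:Hplus} and Proposition \ref{prop:growth}(2), applied to annuli centered at $y$, give
\[
V_y(\rho)\le V_y(8\rho)\le\dots\le V_y(8^j\rho)\le N_1.
\]
So $V_y(\rho)\le\max\{N_0,N_1\}$ in all cases. By \eqref{mor1},
\[
\int_{B_\rho(y)}|p|\,dx\le C_*\rho^{n-2}\quad\text{for }1\le\rho\le|y|/4.
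\]
Since $|\Bu(y)|\le1$ for large $|y|$, this implies \eqref{hyp}. The other hypothesis of Lemma \ref{lem:blow} is contained in \eqref{Hplus}. Thus $|\Bu(x)|\le C_*/|x|$ near infinity, and (C) gives $|\Bu(x)|=O(|x|^{2-n})$.
\end{proof}

\appendix
\section{A lemma on sequences}\label{app}

\begin{lemma}\label{lem:seq}
Let $0<c_0<1$ and $a_0>0$, and suppose that $a_{j+1}\geq a_j+c_0\min\{a_j,a_j^{2/3}\}$ for all $j\geq0$. Then $\liminf_{j\to\infty}j^{-3}a_j\geq(c_0/4)^3$.
\end{lemma}

\begin{proof}
The sequence is increasing, and $a_{j+1}\geq(1+c_0)a_j$ as long as $a_j\le1$. Hence $a_j\geq1$ for all large $j$. By concavity, $(1+s)^{1/3}\geq1+s/4$ for $0\le s\le1$. So for large $j$,
\[
a_{j+1}^{1/3}\geq a_j^{1/3}\big(1+c_0a_j^{-1/3}\big)^{1/3}\geq a_j^{1/3}+\frac{c_0}4.\qedhere
\]
\end{proof}

\end{document}
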